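# Generalized characters with a sparse infinite base

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generalized character is a completely multiplicative function with bounded partial sums whose non-zero values have modulus 1. The known examples are the non-principal Dirichlet characters, their twists by $n^{it}$, and functions supported on the powers of one prime. We show that there are others.

We construct uncountably many completely multiplicative functions $f:\mathbb N\to\{-1,0,1\}$ whose partial sums take only the values $0$ and $1$. Their support has density zero, yet contains at least $x^c$ primes up to $x$. The proof combines a mean value estimate for Dirichlet polynomials with a bound for simultaneous linear forms in logarithms.

We also obtain a set of primes of polynomial growth whose products have gaps of size at least $n^{1-\theta}$.

## 1. Introduction

### 1.1. Motivation

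Let us try to build by hand a completely multiplicative function $f$ with bounded partial sums. Pick a large prime $Q$ and put $f(Q)=-1$. This forces $f(Q^2)=1$, and we can cancel that value by putting $f(p)=-1$ at a prime $p$ just above $Q^2$. The values at $Q^3$ and $Qp$ are now forced, and we cancel them with two more primes. We continue in this way, and put $f=0$ at every prime that is never used.

The procedure succeeds if the composite numbers it creates leave room for primes between them. That is a Diophantine condition on arbitrarily long products of infinitely many primes. The purpose of this paper is to show that it can be met.

The problem goes back to Chudakov. Call a completely multiplicative $f$ a *generalized character* if $|f(n)|\in\{0,1\}$ for all $n$ and
$$\sum_{n\le x}f(n)=O(1).$$
Its *base* is the set of primes $p$ with $f(p)\ne0$. Are there generalized characters with infinite base other than the functions $\chi(n)n^{it}$, with $\chi$ a Dirichlet character?

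### 1.2. Methods and results

Earlier results exclude such functions under hypotheses on the base. Chudakov and Linnik [CL50] showed that a finite base has at most one element. Tao's solution of the Erdős discrepancy problem [Ta16] shows that the base cannot consist of all primes. Klurman and Mangerel [KM18] proved Chudakov's conjecture [Ch56]: if $f$ takes finitely many values and its base omits finitely many primes, then $f$ is a Dirichlet character.

The strongest result is due to Klurman, Mangerel, Pohoata and Teräväinen [KMPT21, Cor. 1.4]. A generalized character has the form $\chi(n)n^{it}$ whenever
$$\sum_{p:\,f(p)=0}\frac1p<\infty. \tag{1.1}$$
This is part of their work on Ruzsa's problem of describing all completely multiplicative functions with bounded sums. They also give uncountably many examples with values in $\mathbb Q\cap[-1,1]$, showing that their classification needs a hypothesis of this kind. Examples are easy to find when $0<|f(p)|<1$ is allowed, since $\sum|f(n)|$ can then converge. We know of no earlier example with $|f(n)|\in\{0,1\}$ and infinite base.

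Our main result answers the question above.

**Theorem 1.1.** *Let $0<\theta<1$. There are $c>0$ and uncountably many completely multiplicative functions $f:\mathbb N\to\{-1,0,1\}$ such that*
$$\sum_{n\le x}f(n)\in\{0,1\}\qquad\text{for all }x\ge1,$$
*and, for all large $x$,*
$$x^c\le\#\{p\le x:f(p)\ne0\}\le\#\{n\le x:f(n)\neq0\}\le x^\theta .$$

Thus the non-zero values of $f$ alternate in sign. In particular, neither (1.1) nor the hypothesis on the base in Chudakov's conjecture can be replaced by the condition that the base be infinite.

The construction gives a second result.

**Theorem 1.2.** *The functions in Theorem 1.1 can be chosen so that the integers $1=m_1<m_2<\cdots$ composed of primes in the base satisfy*
$$m_{i+1}-m_i\ge m_i^{1-\theta}\qquad\text{for all }i.$$

Infinite sets of primes with this spacing property were found by Tijdeman [Ti73], in answer to a question of Wintner. Kim and Stewart [KS15] obtained wider gaps. Their sets are built one prime at a time from Baker's theory and are very sparse. Ours have at least $x^c$ elements up to $x$. Only the exponent can be improved, since the spacing allows at most $O(x^\theta)$ elements.

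We index the primes of the base by trees and choose them at random. We must then show that no linear form in their logarithms is too small. If the form involves a prime that is large compared with the coefficients, we use a concentration inequality based on a mean value estimate (§2.4). Otherwise there are too many coefficient vectors for a union bound, and too many logarithms for Baker's bounds alone. For that range we prove in §3 that few primes can be exceptional. The construction is carried out in §4.

## 2. Classical tools

### 2.1. Notation

We write $O^*(B)$ for a quantity of absolute value at most $B$. The symbols $\mathbb P$ and $\mathbb E$ denote probability and expectation, and $\operatorname{meas}$ is Lebesgue measure.

### 2.2. Three quoted results

**Lemma 2.1** (Ingham [In37]). *For all large $x$ there is a prime in $[x,x+x^{0.65}]$.*

**Lemma 2.2** (Baker–Wüstholz [BW93]). *There is an absolute constant $C_0$ with the following property. Let $P,B\ge3$, let $q_1,\dots,q_n\le P$ be distinct primes, and let $b_1,\dots,b_n$ be integers, not all zero, with $|b_i|\le B$. Then*
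$$\log\Big|\sum_i b_i\log q_i\Big|\ge-(C_0n^2\log P)^n\log B.$$

**Lemma 2.3** (Lovász local lemma; see [AS16, Lemma 5.1.1]). *Consider finitely many events, each determined by a subset of a family of independent random variables. Write $E'\sim E$ if $E'\neq E$ and the two subsets meet. Suppose there are numbers $x_E\in[0,1)$ such that $\mathbb P(E)\le x_E\prod_{E'\sim E}(1-x_{E'})$ for every $E$. Then, with positive probability, none of the events occurs.*

### 2.3. A zero estimate

Let $G=\mathbb C^r\times\mathbb C^\times$, with its group law written additively. Its connected algebraic subgroups are $W\times\{1\}$ and $W\times\mathbb C^\times$, where $W$ is a linear subspace of $\mathbb C^r$. For $\Sigma\subset G$, let $\Sigma[k]$ be the set of sums of $k$ elements of $\Sigma$.

The next lemma is a simple case of the zero estimates of Moreau [Mor83] and Philippon [Ph86]. We recall the proof.

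**Lemma 2.4.** *Let $\Sigma\subset G$ be a finite set containing the identity. Suppose that a non-zero polynomial $F$ of total degree at most $Z$ vanishes on $\Sigma[r+1]$. Then there is a connected algebraic subgroup $H\ne G$ such that $\Sigma$ lies in at most $Z^{\operatorname{codim}H}$ cosets of $H$.*

*Proof.* Let $X_k=\{g\in G:F(g+g')=0\text{ for all }g'\in\Sigma[k]\}$. Then $X_0\supset\dots\supset X_{r+1}\ne\emptyset$ and $\dim X_0\le r$. Hence $\dim X_k=\dim X_{k+1}$ for some $k\le r$.

Let $V$ be an irreducible component of $X_{k+1}$ of largest dimension, and put $E=\{g:g+V\subset X_k\}$. This set contains $\Sigma$. It is defined by translates of $F$, which have degree at most $Z$.

For $g\in E$, the set $g+V$ is one of the finitely many components of $X_k$. So $E$ is a finite union of cosets of the identity component $H$ of the stabilizer of $V$, and $\dim H\le\dim V\le r$. These cosets are the components of $E$. By Bézout's inequality there are at most $Z^{\operatorname{codim}H}$ of them. $\square$

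### 2.4. Mean values and concentration

We use the usual proof of the mean value theorem for Dirichlet polynomials (cf. [Mo71, Ch. 6]), in which a smooth weight makes the off-diagonal terms vanish.

**Lemma 2.5.** *Let $P\geq 2$, $P^2\le T$ and $\log T\le P^{1/16}\log P$. Let $q\le P^2$ be a random prime that takes each value with probability at most $P^{-1/4}$. Let $b$ be a non-zero integer, and put $\varphi(t)=\mathbb E\,q^{ibt}$. Then*
$$\operatorname{meas}\{t\in[-T,T]:|\varphi(t)|>P^{-1/16}\}\le7T^{63/64}.$$

*Proof.* Let $k=\lfloor\log T/(2\log P)\rfloor$. Then $1\le k\le P^{1/16}$ and $P^k\ge T^{1/4}$. By unique factorization,
$$\varphi(t)^k=\sum_{n\le T}a_nn^{ibt},\qquad 0\le a_n\le k!P^{-k/4},\qquad\sum_n a_n=1 .$$
The weight $\kappa(t)=\big(\frac{\sin(t/2T)}{t/2T}\big)^2$ exceeds $0.9$ on $[-T,T]$, and
$$\int_{\mathbb R}\kappa(t)e^{itu}\,dt=2\pi T\max(0,1-T|u|).$$
Distinct $n,n'\le T$ satisfy $|\log(n/n')|\ge1/T$. Therefore
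$$\int_{-T}^T|\varphi(t)|^{2k}dt\le\frac{2\pi T}{0.9}\sum_na_n^2\le7Tk^kP^{-k/4}.$$
The measure in question is thus at most $7Tk^kP^{-k/8}\le7TP^{-k/16}\le7T^{63/64}$. $\square$

The following is a variant of the Fourier method for concentration functions, as in Halász [Ha77]. It bounds the probability of lying near any of a large set of points, without a union bound over those points.

**Lemma 2.6.** *Let $T>0$, $R\in\mathbb N$ and $\lambda_1,\dots,\lambda_s\in\mathbb R$. Put*
$$\mathcal U=\Big\{\sum_i a_i\lambda_i:a_i\in\mathbb Z,\ \sum_i|a_i|\le R\Big\}.$$
*Let $X$ be a finite sum of independent real random variables with characteristic functions $\varphi_j$, and let $\beta_j>0$. Then*
$$\mathbb P\Big(\operatorname{dist}(X,\mathcal U)\le\frac1{2T}\Big)\le2\prod_j\beta_j+\frac{2(13R)^s}{T}\sum_j\operatorname{meas}\{t\in[-T,T]:|\varphi_j(t)|>\beta_j\}.$$

*Proof.* Divide $(\mathbb R/2\pi\mathbb Z)^s$ into $(13R)^s$ equal cubes, of side less than $1/(2R)$. There is a set $\Gamma\subset[0,T]$ of measure at least $T(13R)^{-s}$ on which $(t\lambda_i)_i$ stays in one cube. Let $t,t'$ be independent and uniform on $\Gamma$, and put
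$$\psi(x)=\mathbb E\cos((t-t')x)=|\mathbb E\,e^{itx}|^2\ge0 .$$
If $\operatorname{dist}(x,\mathcal U)\le1/(2T)$, then $(t-t')x$ is always within $1$ of a multiple of $2\pi$, so $\psi(x)\ge1/2$. The probability in the statement is therefore at most
$$2\,\mathbb E\,\psi(X)\le2\,\mathbb E\prod_j|\varphi_j(t-t')|.$$
Finally, $t-t'$ lies in $[-T,T]$ and has density at most $(13R)^s/T$. $\square$

### 2.5. Trees

Let $\mathcal T$ be the set of finite rooted trees, up to isomorphism, in which every vertex that is not a leaf has at least two children. Write $*$ for the tree with one vertex, and put $\mathcal T'=\mathcal T\setminus\{*\}$. Let $|\tau|$ be the number of leaves of $\tau$. Then $\tau$ has at most $|\tau|-1$ other vertices.

The *branch* at a vertex is the tree formed by that vertex and its descendants. Let $\operatorname{ch}(\tau)$ be the multiset of branches at the children of the root. The map $\operatorname{ch}$ is a bijection from $\mathcal T'$ to the finite multisets of at least two trees.

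Let $N_\sigma(\tau)$ be the number of non-root vertices of $\tau$ whose branch is $\sigma$. We write $\sigma\prec\tau$ if $N_\sigma(\tau)>0$. For $m\ge1$, consider the non-root vertices whose branches have at most $m$ leaves. Let $F_m(\tau)$ be the multiset of branches at those that have no ancestor of the same kind.

**Lemma 2.7.**

*(a) At most $16^{k-1}$ trees have at most $k$ leaves. For $k\ge2$, at least $2^{k-2}$ trees have exactly $k$ leaves.*

*(b) For $\tau,\tau'\in\mathcal T'$, we have $F_m(\tau)=F_m(\tau')$ if and only if $N_\sigma(\tau)=N_\sigma(\tau')$ whenever $|\sigma|\le m$. In particular, the numbers $N_\sigma(\tau)$ determine $\tau$.*

*Proof.* (a) The number of plane trees with at most $n$ edges is a sum of Catalan numbers, and is at most $4^n$. Take $n=2k-2$. For the lower bound, each $\tau\in\mathcal T'$ yields two trees with one more leaf: attach a leaf to the root, or form the tree with children $\tau$ and $*$. All the trees obtained are distinct.

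(b) For $|\sigma|\le m$, the number $N_\sigma(\tau)$ equals the multiplicity of $\sigma$ in $F_m(\tau)$ plus $\sum_{\rho\in F_m(\tau)}N_\sigma(\rho)$. Only trees with $|\rho|>|\sigma|$ contribute to the sum, so this linear system is unitriangular. For large $m$ we have $F_m(\tau)=\operatorname{ch}(\tau)$. $\square$

## 3. First step: simultaneous linear forms

We show that few primes have logarithms very close to rational combinations of $s$ given real numbers. Loxton [Lo86] proved bounds for simultaneous linear forms, with constants that grow superexponentially in the number of logarithms. We need a polynomial dependence, and can afford many more forms than generators. The proof uses determinants in the manner of Bombieri–Pila [BP89] and Laurent [La94].

**Proposition 3.1.** *Let $Y$ exceed a suitable absolute constant, let $1\le s\le Y$, and let $\lambda_1,\dots,\lambda_s\in\mathbb R$. There are fewer than $Y^2$ primes $q\le e^Y$ such that*
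$$\Big|b\log q-\sum_{i=1}^sa_i\lambda_i\Big|\le\exp(-Y^{20})$$
*for some integers $b,a_1,\dots,a_s$ with $1\le b\le e^Y$ and $|a_i|\le e^Y$.*

Suppose that there are $K=\lceil Y^2\rceil$ such primes. Put
$$h=\lceil Y^5\rceil,\qquad D=\lceil Y^7\rceil,\qquad J=100Dh,\qquad Z=2D .$$

### 3.1. Choice of a subspace

For each of the $K$ primes let $x_q=(a_i/b)_i\in\mathbb Q^s$. Write $L(x)=\sum_i x_i\lambda_i$. For a subset $I$ of these primes, put
$$x_I=\sum_{q\in I}x_q,\qquad y_I=\prod_{q\in I}q .$$
Then $|\log y_I-L(x_I)|\le K\exp(-Y^{20})$. The $y_I$ are distinct integers not exceeding $e^{KY}$, so their logarithms differ by at least $e^{-KY}$. Hence the $2^K$ points $x_I$ are distinct.

For an affine subspace $V\subset\mathbb C^s$, let
$$\nu(V)=Z^{-\dim V}\,\#\{I:x_I\in V\}.$$
Choose $V$ with $\nu(V)$ maximal, and of least dimension $r$ subject to that. Since $\nu(V)\ge2^KZ^{-s}>Z$, the space $V$ contains more than $Z^{r+1}$ of the points $x_I$. Thus $r\ge1$. By maximality, $V$ is the affine span of these points.

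Fix $x_{I_0}\in V$. Choose a projection $\pi$ onto $r$ of the coordinates that is bijective on $V-x_{I_0}$. Let $L'$ be the linear form on $\mathbb R^r$ with $L'\circ\pi=L$ on the real points of $V-x_{I_0}$. Put
$$\Sigma=\{(\pi(x_I-x_{I_0}),\,y_I/y_{I_0}):x_I\in V\}\subset G=\mathbb C^r\times\mathbb C^\times .$$

Let $(x,y)\in\Sigma[r+1]$. Its coordinates are rational, with a common denominator at most $e^{KY(r+2)}\le e^h$. Moreover,
$$|x_i|\le e^h,\qquad e^{-h}\le y\le e^h,\qquad|\log y-L'(x)|\le\exp(-Y^{19}). \tag{3.1}$$

### 3.2. The determinant

**Lemma 3.2.** *A non-zero polynomial of total degree at most $Z$ vanishes on $\Sigma[r+1]$.*

*Proof.* Consider the $N=D\binom{D+r}{r}$ monomials $x^\alpha y^m$ with $|\alpha|\le D$ and $0\le m<D$. Evaluate them at any $N$ points of $\Sigma[r+1]$, with one row for each monomial. It suffices to show that the resulting determinant $\Delta$ vanishes. Clearing denominators in each column, we see that either $\Delta=0$ or $|\Delta|\ge e^{-2DhN}$.

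Let $E(t)=\sum_{j<J}t^j/j!$. By (3.1), $|mL'(x)|\le2Dh=J/50$. So $e^{mL'(x)}$ differs by at most $e^{-J}$ from both $y^m$ and $E(mL'(x))$. It follows that
$$x^\alpha y^m=x^\alpha E(mL'(x))+O^*(e^{-90Dh}). \tag{3.2}$$
The first term on the right has absolute value at most $e^{3Dh}$.

Take linear coordinates on $\mathbb R^r$ in which $L'$ is a multiple of the first coordinate. The polynomials $x^\alpha E(mL'(x))$ have degree less than $D+J$ in that coordinate, and total degree at most $D$ in the others. They span a space of dimension at most
$$(D+J)\binom{D+r-1}{r-1}\le\frac{r(D+J)}{D^2}\,N\le\frac N2 .$$

Expand $\Delta$ by multilinearity in the rows, using (3.2). Each non-zero term takes at least $N/2$ of its rows from the errors. Since $\log(2N)\le Dh$, we obtain
$$|\Delta|\le2^NN!\,e^{3DhN-45DhN}\le e^{-41DhN}.$$
Hence $\Delta=0$. $\square$

**Proof of Proposition 3.1.** By Lemmas 3.2 and 2.4, the set $\Sigma$ lies in at most $Z^{\operatorname{codim}H}$ cosets of a connected subgroup $H\ne G$.

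Suppose $H=W\times\{1\}$. Each coset contains at most one point of $\Sigma$, because the $y_I$ are distinct. This contradicts $\#\Sigma>Z^{r+1}$.

Suppose $H=W\times\mathbb C^\times$, with $r'=\dim W<r$. Some coset contains at least $Z^{r'-r}\#\Sigma$ points of $\Sigma$. It gives an affine subspace $V'\subset V$ of dimension $r'$ with $\nu(V')\ge\nu(V)$, contrary to the choice of $V$. $\square$

## 4. Second step: a random family of primes

Fix $\theta\in(0,1)$, and put
$$w=\min\Big(\frac\theta2,\frac1{20}\Big),\qquad\gamma=\frac w{10},\qquad A=\frac{10^4}w .$$
Let $Q$ be a prime, and put $\delta=Q^{-w}$. Throughout, $Q$ is large in terms of $\theta$, and $o(1)$ refers to $Q\to\infty$.

Define signs by $\varepsilon_*=-1$ and $\varepsilon_\tau=-\prod_{\sigma\in\operatorname{ch}(\tau)}\varepsilon_\sigma$. For $\tau\in\mathcal T'$, let $u_\tau\in[1,2]$ be numbers to be fixed in §4.2, and let $\omega_\tau$ be independent random variables, uniform on $[0,1]$. Starting from $p_*=Q$, define
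$$n_\tau=\prod_{\sigma\in\operatorname{ch}(\tau)}p_\sigma,\qquad\xi_\tau=-\varepsilon_\tau u_\tau\delta^{|\tau|}+\omega_\tau\delta^{3|\tau|/2},$$
and let $p_\tau$ be the least prime not smaller than $n_\tau e^{\xi_\tau}$. Thus $p_\tau$ depends only on $\omega_\tau$ and on the $\omega_\sigma$ with $\sigma\prec\tau$.

The aim of this section is the following statement.

**Theorem 4.1.** *The numbers $u_\tau$ can be chosen so that, with probability $1-o(1)$,*
$$|\log n_\tau-\log n_{\tau'}|>7\delta^{|\tau|} \tag{4.1}$$
*for all distinct $\tau,\tau'\in\mathcal T'$ with $|\tau|\le|\tau'|$.*

### 4.1. Basic estimates

Put $\eta_*=\log Q$, and $\eta_\tau=\log(p_\tau/n_\tau)$ for $\tau\in\mathcal T'$. By induction, $\log n_\tau=\sum_\sigma N_\sigma(\tau)\eta_\sigma$. For a given pair $\tau\ne\tau'$ in $\mathcal T'$ we therefore have
$$\log n_\tau-\log n_{\tau'}=\sum_\sigma e_\sigma\eta_\sigma,\qquad e_\sigma=N_\sigma(\tau)-N_\sigma(\tau'). \tag{4.2}$$
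By Lemma 2.7(b), not all the $e_\sigma$ vanish.

**Lemma 4.2.** *Let $\tau\in\mathcal T'$ and $k=|\tau|$.*

*(a) Both $n_\tau$ and $p_\tau$ lie in $[(Q/2)^k,(2Q)^k]$.*

*(b) We have $0\le\eta_\tau-\xi_\tau\le Q^{-k/3}$.*

*(c) We have $\eta_\tau=-\varepsilon_\tau u_\tau\delta^k+O^*(2\delta^{3k/2})$. In particular, $\frac12\delta^k\le-\varepsilon_\tau\eta_\tau\le3\delta^k$.*

*(d) Conditionally on all $\omega_\sigma$ with $\sigma\ne\tau$, the prime $p_\tau$ takes each value with probability at most $Q^{-k/4}$.*

*Proof.* We use induction on $k$. The number $\log(n_\tau e^{\xi_\tau})$ equals $k\log Q$ plus at most $k-1$ terms of size at most $3\delta^2$. Hence $n_\tau e^{\xi_\tau}\ge(Q/2)^k$, and Lemma 2.1 gives
$$0\le\eta_\tau-\xi_\tau\le(Q/2)^{-0.35k}\le Q^{-k/3}.$$
This proves (b). Since $\delta^{3/2}\ge Q^{-3/40}$, part (c) follows, and then so does (a).

By (b), prescribing $p_\tau$ confines $\xi_\tau$ to an interval of length $Q^{-k/3}$. This has probability at most $Q^{-k/3+3k/40}\le Q^{-k/4}$. $\square$

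### 4.2. The choice of $u_\tau$

Some pairs of trees differ only near the root, and are too numerous for a union bound. We separate these deterministically.

Call a pair $\tau\ne\tau'$ in $\mathcal T'$, with $\ell=|\tau|\le|\tau'|$, *tight* if $e_\sigma=0$ whenever $|\sigma|\le\ell/2$. Then $e_*=0$, so $|\tau'|=\ell$. Let $m$ be the least value of $|\sigma|$ with $e_\sigma\ne0$, and call $j=\ell-m$ the *depth* of the pair. We have $1\le j<m$.

In either tree, the vertices whose branches have at least $m$ leaves form a path from the root, because $m>\ell/2$. The number of leaves decreases strictly along this path, so the path has at most $j$ non-root vertices. Thus
$$\sum_\sigma|e_\sigma|\le2j. \tag{4.3}$$

**Lemma 4.3.** *There are $u_\sigma\in[1,2]$ such that every tight pair satisfies*
$$\Big|\sum_\sigma e_\sigma\varepsilon_\sigma u_\sigma\delta^{|\sigma|}\Big|\ge\delta^{m+j/4}. \tag{4.4}$$

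*Proof.* We first count the tight pairs of depth $j$ with $e_\sigma\ne0$, for given $\sigma$ and $j$. A *marked tree* will mean a tree with at most $j+1$ leaves, one of which is marked. There are at most $(j+1)16^j\le32^j$ marked trees.

One member of the pair, say $\tau$, has $\sigma$ as a branch, and $|\sigma|\ge\ell-j$. Replacing that branch by a marked leaf gives a marked tree, which together with $\sigma$ determines $\tau$. We then know $m$. By Lemma 2.7(b), we also know $F_{m-1}(\tau')=F_{m-1}(\tau)$.

Let $v$ be the last vertex on the path in $\tau'$ described above. Replacing the branch at $v$ by a marked leaf gives a second marked tree. The multiset $F_{m-1}(\tau')$ consists of the branches at the children of $v$, together with the branches hanging off the path above $v$. The latter can be read from the marked tree, so $\tau'$ is determined. There are thus at most $2\cdot32^{2j}\le2^{11j}$ such pairs.

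Now take the $u_\sigma$ independent and uniform on $[1,2]$. For each tight pair, let $E$ be the event that (4.4) fails. Varying one $u_\sigma$ with $|\sigma|=m$ and $e_\sigma\ne0$, we get
$$\mathbb P(E)\le2\delta^{j/4}\le2^{-15j}.$$
Put $x_E=2^{-14j}$. The sum of $x_E$ over the events involving a given variable is at most $\sum_{j\ge1}2^{-3j}=1/7$. By (4.3), the event $E$ involves at most $2j$ variables, so
$$x_E\prod_{E'\sim E}(1-x_{E'})\ge2^{-14j}(6/7)^{2j}\ge2^{-15j}.$$
By Lemma 2.3, any finite number of the conditions (4.4) can be satisfied together. They are closed conditions on the compact space $[1,2]^{\mathcal T'}$, so all can be satisfied together. $\square$

From now on the $u_\sigma$ are fixed as in Lemma 4.3. All probabilities refer to the $\omega_\sigma$.

### 4.3. Linear forms in the small primes

For a finitely supported integer vector $c=(c_\sigma)_{\sigma\in\mathcal T}$, write
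$$\Lambda(c)=\sum_\sigma c_\sigma\log p_\sigma,\qquad\|c\|=\sum_\sigma|c_\sigma|\,|\sigma| .$$

**Proposition 4.4.** *With probability $1-o(1)$, the following holds for every integer $\ell\ge2$. If $c\ne0$ is supported on trees with at most $\max(1,\gamma\ell)$ leaves, and $\|c\|\le3\ell$, then $|\Lambda(c)|>\delta^{\ell/4}$.*

*Proof.* The assertion is clear if $c$ is supported on $*$. We may therefore assume that its support meets $\mathcal T'$, so that $\ell\ge2/\gamma\ge400$. Call a tree $\sigma$ *tiny* if $\sigma=*$ or $Q^{|\sigma|}\le\ell^A$. We bound the probability of a violation in two cases.

**Case 1: every tree in the support of $c$ is tiny.** Let $\sigma$ be a tree in the support with the largest number $k\ge2$ of leaves. Then $\ell\ge Q^{k/A}$. We fix $\sigma$, and treat all such $\ell$ and $c$ at once.

Condition on the $\omega_\rho$ with $\rho\ne\sigma$. This fixes the primes $p_\rho$ with $\rho\ne\sigma$ and $|\rho|\le k$. Let $q_1,\dots,q_s$ be their distinct values. Put
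$$P=(2Q)^k,\qquad Y=Q^{k/(20A)}.$$
We have $s+1\le16^k$. For large $Q$, uniformly in $k$, it follows that $s\le Y$, $P\le e^Y$ and
$$(C_0(s+1)^2\log P)^{s+1}\le e^{Y/4}.$$

Suppose that a value $p_\sigma=q\notin\{q_1,\dots,q_s\}$ produces a violation. Then
$$\Big|b\log q-\sum_ia_i\log q_i\Big|\le\delta^{\ell/4}\le e^{-\ell}\le\exp(-Y^{20}),$$
with integers $1\le b\le3\ell$ and $|a_i|\le3\ell$. Lemma 2.2 gives $\ell\le e^{Y/4}\log(3\ell)$, and hence $3\ell\le e^Y$. By Proposition 3.1, there are fewer than $Y^2$ such values $q$.

By Lemma 4.2(d), the probability of a violation attached to $\sigma$ is at most $(s+Y^2)Q^{-k/4}\le Q^{-k/8}$. Summing over $\sigma$ gives $\sum_{k\ge2}16^kQ^{-k/8}=o(1)$.

**Case 2: some tree in the support of $c$ is not tiny.** Let $S$ be the set of such trees, and let $\mathcal L$ be the set of its maximal elements for $\prec$. Put $m=\sum_{\sigma\in\mathcal L}|\sigma|$. Then
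$$m\le3\ell,\qquad Q^m>\ell^A,\qquad\#S\le\frac{3\ell\log Q}{A\log\ell}.$$

We take a union bound over $\ell$, $m$ and the data $\mathcal L$, $S$, $(c_\sigma)_{\sigma\in\mathcal L}$. Given $\ell$ and $m$, there are at most $16^m$ choices of $\mathcal L$, by Lemma 2.7(a). Each element of $S$ is a branch of a member of $\mathcal L$, so there are at most $4^m$ choices of $S$. For each $\sigma\in\mathcal L$ there are at most $3\ell\le\ell^2\le Q^{2|\sigma|/A}$ choices of $c_\sigma$. The number of data is therefore at most
$$64^mQ^{2m/A}\le Q^{3m/A}. \tag{4.5}$$

Fix the data, and condition on the $\omega_\rho$ with $\rho\notin\mathcal L$. No relation $\sigma\prec\rho$ holds with $\sigma\in\mathcal L$ and $\rho$ either tiny or in $S$. So the primes $p_\sigma$, $\sigma\in\mathcal L$, are now independent, while $p_\rho$ is fixed if $\rho$ is tiny or lies in $S\setminus\mathcal L$. Let $\lambda_1,\dots,\lambda_s$ be the logarithms of these fixed primes. The number of tiny trees is at most $1+16^{A\log\ell/\log Q}\le1+\sqrt\ell$, so
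$$s\le\frac{3\ell\log Q}{A\log\ell}+\sqrt\ell+1. \tag{4.6}$$

Put $T=\frac12\delta^{-\ell/4}\ge Q^{w\ell/5}$ and $R=3\ell$. A violation with the given data implies that
$$X=\sum_{\sigma\in\mathcal L}c_\sigma\log p_\sigma$$
is within $1/(2T)$ of the set $\mathcal U$ in Lemma 2.6.

For $\sigma\in\mathcal L$, let $P=Q^{|\sigma|}$. Then $P^2\le Q^{2\gamma\ell}\le T$ and $\log T/\log P\le\ell\le P^{1/16}$. By Lemma 4.2(a) and (d), Lemma 2.5 applies to $p_\sigma$. We use Lemma 2.6 with $\beta_\sigma=Q^{-|\sigma|/16}$. By (4.6) and $39\ell\le\ell^2$, the probability of a violation with the given data is at most
$$2Q^{-m/16}+42\ell\,(39\ell)^sT^{-1/64}\le2Q^{-m/16}+Q^{7\ell/A-w\ell/320}.$$

Multiply by (4.5) and sum over $\ell$ and $m$. For given $m$ there are fewer than $Q^{m/A}$ values of $\ell$, and for given $\ell$ we have $m\le3\ell$. The total is at most
$$\sum_{m\ge2}2Q^{4m/A-m/16}+\sum_{\ell\ge2}3\ell\,Q^{16\ell/A-w\ell/320}.$$
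This is $o(1)$, since $A=10^4/w$. $\square$

### 4.4. Separation of the composite numbers

**Proof of Theorem 4.1.** Let $\ell=|\tau|$. If $|\tau'|>2\ell$, then $n_{\tau'}\ge2n_\tau$ by Lemma 4.2(a), and (4.1) holds. Assume that $|\tau'|\le2\ell$, so that $\sum_{\sigma\ne*}|e_\sigma|\le3\ell$. Put $m_0=\max(1,\gamma\ell)$. We estimate (4.2) in three cases.

*(i) The pair is tight.* By Lemma 4.2(c), (4.3), (4.4) and $j<m$,
$$\Big|\sum_\sigma e_\sigma\eta_\sigma\Big|\ge\delta^{m+j/4}-4j\delta^{3m/2}\ge\tfrac12\delta^{m+j/4}=\tfrac12\delta^{\ell-3j/4}>7\delta^\ell .$$

*(ii) There is a tree $\sigma$ with $e_\sigma\ne0$ and $m_0<|\sigma|\le\ell/2$.* Condition on the $\omega_\rho$ with $\rho\ne\sigma$. Then $\eta_\rho$ is fixed unless $\rho=\sigma$ or $\sigma\prec\rho$. In those cases $\eta_\rho=\xi_\rho+O^*(Q^{-|\sigma|/3})$, by Lemma 4.2(b). So (4.2) equals
$$e_\sigma\xi_\sigma+\text{constant}+O^*(3\ell Q^{-|\sigma|/3}).$$
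As $\xi_\sigma$ is uniform on an interval of length $\delta^{3|\sigma|/2}$, inequality (4.1) fails with probability at most
$$2\big(7\delta^\ell+3\ell Q^{-|\sigma|/3}\big)\delta^{-3|\sigma|/2}\le14\delta^{\ell/4}+6\ell Q^{-\gamma\ell/4}.$$
There are at most $16^{3\ell}$ pairs for each $\ell$. The total probability of failure is $o(1)$.

*(iii) Neither (i) nor (ii) holds.* Then $e_\sigma\ne0$ for some $\sigma$ with $|\sigma|\le m_0$. Let $c$ be the difference of the multiplicity vectors of $F_{m_0}(\tau)$ and $F_{m_0}(\tau')$. We have $\|c\|\le3\ell$, and $c\ne0$ by Lemma 2.7(b). Since $\log p_\rho$ is the sum of $\eta$ over the branches at all vertices of $\rho$,
$$\sum_{|\sigma|\le m_0}e_\sigma\eta_\sigma=\Lambda(c).$$
Every other $\sigma$ with $e_\sigma\ne0$ has $|\sigma|>\ell/2$. On the event of Proposition 4.4, we conclude that
$$\Big|\sum_\sigma e_\sigma\eta_\sigma\Big|\ge\delta^{\ell/4}-9\ell\delta^{\ell/2}>7\delta^\ell .\qquad\square$$

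**Proof of Theorems 1.1 and 1.2.** Fix $Q$ so large that the event in Theorem 4.1 has positive probability, and take an outcome in that event.

For $\tau\in\mathcal T'$, let $I_\tau$ be the closed interval with endpoints $n_\tau$ and $p_\tau$. These intervals lie above $Q^2/4$. By (4.1) and Lemma 4.2(c), points of distinct intervals $I_\tau$ and $I_{\tau'}$ have logarithms differing by more than $\delta^{\min(|\tau|,|\tau'|)}$. In particular, the intervals are disjoint and the primes $p_\tau$, $\tau\in\mathcal T$, are distinct.

Define a completely multiplicative function by $f(p_\tau)=\varepsilon_\tau$ for $\tau\in\mathcal T$, and $f(p)=0$ at all other primes. Since $\operatorname{ch}$ is a bijection, the composite numbers in the support of $f$ are exactly the $n_\tau$. So the support consists of $1$, $Q$ and the endpoints of the intervals $I_\tau$.

We have $f(1)=1$, $f(Q)=-1$ and $f(n_\tau)=-f(p_\tau)$. By Lemma 4.2(c), $p_\tau<n_\tau$ exactly when $\varepsilon_\tau=1$. Thus $f$ equals $1$ at the left endpoint of each $I_\tau$ and $-1$ at the right endpoint. All partial sums of $f$ are therefore $0$ or $1$.

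By Lemmas 2.7(a) and 4.2(a), the base has at least $2^{k-2}$ elements up to $(2Q)^k$. This gives the lower bound in Theorem 1.1, with $c=\log2/(2\log 2Q)$. The support has at most $2+2\cdot16^{\log x/\log(Q/2)}$ elements up to $x$, which is at most $x^\theta$ for large $x$.

The function $f$ determines the family $(p_\tau)$ inductively, since $p_\tau$ is the neighbour of $n_\tau$ in the support on the side prescribed by $\varepsilon_\tau$. By Lemma 4.2(d), each individual family has probability zero. We therefore obtain uncountably many functions.

Finally, let $m_i$ be an endpoint of $I_\tau$. By the separation of the intervals and Lemma 4.2(a) and (c),
$$\log\frac{m_{i+1}}{m_i}\ge\tfrac12\delta^{|\tau|}\ge(Q/2)^{-2w|\tau|}\ge m_i^{-\theta}.$$
Hence $m_{i+1}-m_i\ge m_i^{1-\theta}$. The same inequality is clear for $m_i=1$ and $m_i=Q$. $\square$

## 5. Further considerations

The exponent $c$ given by the proof is very small, because $\log Q$ must be large compared with $A$. We have preferred simple inequalities to good constants.

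The same bases carry complex examples. Given $|z|=1$, put $f(Q)=z$ and define $f(p_\tau)=-f(n_\tau)$ recursively. The values at the endpoints of each $I_\tau$ still cancel, so the partial sums have modulus at most $3$.

Our results do not classify generalized characters. We do not know whether an infinite base can have only $x^{o(1)}$ elements up to $x$. Nor do we know whether a generalized character other than $\chi(n)n^{it}$ can be non-zero at $x^{1-o(1)}$ integers up to $x$.
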